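# The local Doeblin condition for SDEs with jumps: a short proof by comparing volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik proved that an SDE driven by a Poisson random measure satisfies the local Doeblin condition under a non-degeneracy condition and an accessibility condition, with no regularity assumed of the Lévy measure. We give a short elementary proof of the full theorem, treating additive and non-additive noise together. We freeze all of the noise except $m$ jump times. After a small set of times is discarded, the endpoint is locally, up to a fixed linear map, a near-isometry of these times, uniformly for nearby initial points. A comparison of volumes and the Mecke formula finish the proof.

## 1. The theorem

Let $\Pi$ be a Lévy measure on $\mathbb R^d\setminus\{0\}$. Let $\nu$ be a Poisson random measure with intensity $dt\,\Pi(du)$, identified with its set of atoms, and let $\tilde\nu$ be the compensated measure. Consider the equation in $\mathbb R^m$

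$$
dX_t=a(X_t)\,dt+\int_{|u|\le1}c(X_{t-},u)\,\tilde\nu(dt,du)+\int_{|u|>1}c(X_{t-},u)\,\nu(dt,du),\tag{1}
$$

with $a\in C^1$ and $c$ measurable. We write $D$ for the derivative in the space variable. As in [K1], there are two cases.

* **Case A.** Each $c(\cdot,u)$ is $C^1$, and $\int\sup_{|z|\le R}\big(|c(z,u)|+|Dc(z,u)|\big)\,\Pi(du)<\infty$ for every $R$. Put $b=a-\int_{|u|\le1}c(\cdot,u)\,\Pi(du)$, a $C^1$ function.
* **Case B.** $c(z,u)=c(u)$ and $|c(u)|\le \mathrm{const}\cdot|u|$. Put $b=a$.

We assume that (1) has a global càdlàg solution $X^x$ from each initial point $x$, and that these solutions form a Markov family. The Lipschitz and linear growth conditions of [K1] guarantee this, and we use them for nothing else.

Let $P_x^t$ be the law of $X_t^x$. For probability measures put $\|P-P'\|=\sup_B|P(B)-P'(B)|$, where $B$ always ranges over Borel sets. The total mass of $P\wedge P'$ is then $1-\|P-P'\|$.

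Define
$$
g_u(z)=z+c(z,u),\qquad \Delta(z,u)=b(g_u(z))-Dg_u(z)\,b(z).
$$
Fix $x_*\in\mathbb R^m$ and $T>0$. Along $X=X^{x_*}$, let $\mathcal E_s^t$ solve the linearised equation
$$
\mathcal E_s^t=I+\int_s^tDb(X_r)\,\mathcal E_s^r\,dr+\sum_{(r,u)\in\nu,\ s<r\le t}Dc(X_{r-},u)\,\mathcal E_s^{r-}.\tag{2}
$$
This is the equation of [K1] with the compensator moved into the drift. Let $N$ be the event that the vectors
$$
\mathcal E_\tau^T\,\Delta(X_{\tau-},u),\qquad (\tau,u)\in\nu,\quad 0<\tau<T,\tag{3}
$$
span $\mathbb R^m$. Kulik's two conditions are:

* **(N)** $\mathsf P(N)>0$.
* **(S)** For every $R$ there is $t(R)$ such that $x_*\in\operatorname{supp}P_x^{t(R)}$ whenever $|x|\le R$.

**Theorem.** *In both cases A and B the following hold.*

*(i) As $x\to x_*$,*
$$
\sup_B\big|\mathsf P(N,\,X_T^x\in B)-\mathsf P(N,\,X_T^{x_*}\in B)\big|\to0 .
$$

*(ii) Conditions (N) and (S) imply the local Doeblin condition: for every $R$,*
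$$
\sup_{|x|,|y|\le R}\big\|P_x^{t(R)+T}-P_y^{t(R)+T}\big\|<1 .
$$

Part (ii) is the main result of [K1] (Theorem 1.3 of the arXiv version). Part (i) is a form of the key Lemma 2.5 of that paper. The proof occupies §§3–6. For completeness, §7 gives the standard deduction of exponential ergodicity.

## 2. Earlier work and what is new

When there are finitely many jumps, the endpoint is a smooth function of the ordered jump times, and the inverse function theorem gives a Doeblin bound. This argument is familiar for switching systems [BLMZ]. An analogue using jump sizes, for compound Poisson noise with a density, is in [NR].

When $\Pi$ is infinite, the argument fails. A jump that is moved crosses a dense set of other jumps. At each crossing the derivative of the endpoint can be discontinuous, and in case A so can the endpoint itself. For one-dimensional additive noise, moving a single jump still gives absolute continuity (Nourdin and Simon [NS]) and convergence in variation (Breton [Br]).

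The general theorem is proved in [K1] by Davydov's stratification method and a convergence criterion of Aleksandrova, Bogachev and Pilipenko [ABP]. Kulik later reorganised and generalised this argument in [K2]. These are the simplest treatments of the full theorem that we know. Bodnarchuk and Kulik [BK] obtain a minorisation with explicit rates by a stochastic control method based on time changes. We have seen only the abstract of [BK], so our comparison is with [K1, K2].

**The proof is new; the statements are Kulik's.** The earlier machinery is replaced as follows.

| In [K1, K2] | Here |
|---|---|
| Time-stretching groups and their quasi-invariance, differential grids, stratification, integration by parts, positivity of conditional densities | One use of the Mecke formula |
| Separate stochastic differentiability theorems for cases A and B | One commutator estimate (Lemma 2) |
| Federer's theory of approximate derivatives; the criterion of [ABP] in its Sobolev and approximately Lipschitz versions | The volume inequality (9) |

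The main point is that Lemma 2 compares *two* nearby configurations, uniformly in the initial point. It therefore gives bi-Lipschitz constants close to $1$, and no convergence theory for image measures is needed.

Two ideas come from [K1, K2]: moving jump times, and dominating the resulting increments by monotone functions. Adding an atom to a Poisson configuration and then differentiating is also the idea of the lent particle method [BD].

Apart from calculus, Egorov's theorem and the Lévy–Itô decomposition, we use three textbook facts. Here $\lambda$ denotes Lebesgue measure.

* **(F1)** A finite singular measure $\mu$ on $\mathbb R$ satisfies $\mu[r-h,r+h]=o(h)$ as $h\downarrow0$, for $\lambda$-almost every $r$.
* **(F2)** An $L$-Lipschitz map from a subset of $\mathbb R^m$ to $\mathbb R^m$ multiplies outer Lebesgue measure by at most $L^m$.
* **(F3)** (Mecke formula, [LP, Theorem 4.4].) If $\nu$ is a Poisson process with σ-finite diffuse intensity $\Lambda$, and $\Phi\ge0$ is measurable, then
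$$
\mathsf E\sum_{\xi_1,\dots,\xi_m\in\nu\ \text{distinct}}\Phi(\xi,\nu)=\int\mathsf E\,\Phi\big(\xi,\nu\cup\{\xi_1,\dots,\xi_m\}\big)\,\Lambda^{\otimes m}(d\xi).
$$

## 3. The flow for a fixed noise

Until Step 2 of §6, assume that $a$, and in case A every $c(\cdot,u)$, vanish outside a fixed ball. In case A the function $\ell(u)=\sup_z(|c(z,u)|+|Dc(z,u)|)$ is then finite and $\Pi$-integrable.

Consider a configuration $\omega$ of atoms $(\tau,u)$ with $0<\tau<T$. Call it *good* if its times are distinct, it has finitely many atoms with $|u|>\delta$ for each $\delta>0$, and the following holds.

* In case A, the measure $\mu=\sum_{(\tau,u)\in\omega}\ell(u)\delta_\tau$ is finite. Put $w=0$.
* In case B, the functions $t\mapsto\sum_{\tau\le t,\ |u|>\delta_n}c(u)-t\int_{\delta_n<|u|\le1}c\,d\Pi$ converge uniformly on $[0,T]$ to a limit $w$. Put $\mu=0$. The sequence $\delta_n\downarrow0$ is fixed so that this holds almost surely for $\nu$ (Lévy–Itô).

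The restriction of $\nu$ to times in $(0,T)$ is almost surely good. Adding finitely many atoms at distinct new times preserves goodness.

Fix a good $\omega$, and let $J$ be its countable set of times. Put $\kappa=\lambda+\mu$ on $[0,T]$. Outside $J$, the function $w$ is continuous and $\kappa$ has no atoms.

In case A put $f(r,\cdot)=c(\cdot,u)/\ell(u)$ when $(r,u)\in\omega$, with $0/0=0$. In all other instances put $f(r,\cdot)=b$. Then $f$ and $Df$ are bounded by some constant $L$. Equation (1), started from $z$ at time $s$, becomes the deterministic equation
$$
Z_t=z+w_t-w_s+\int_{(s,t]}f(r,Z_{r-})\,\kappa(dr).\tag{4}
$$
The usual theory of ordinary differential equations applies to (4), with the usual proof.

**Lemma 1.** *Equation (4) has a unique càdlàg solution $Z_t=\phi_{s,t}(z)$, and $\phi_{r,t}\circ\phi_{s,r}=\phi_{s,t}$ for $s\le r\le t$. The maps $\phi_{s,t}$ are $C^1$ and uniformly Lipschitz, and $D\phi_{s,t}(z)$ solves (2) along $Z$. Both $\phi_{s,t}(z)$ and $D\phi_{s,t}(z)$ are continuous in $(s,t,z)$ at every point with $s,t\notin J$.*

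*Proof.* The set $\{r_1<\dots<r_n\}$ has $\kappa^{\otimes n}$-measure at most $\kappa[0,T]^n/n!$. Hence Picard iteration converges, and Gronwall's inequality holds: a càdlàg $y\ge0$ with $y_v\le\delta+L\int_{(0,v]}y_{r-}\,\kappa(dr)$ satisfies $y\le C\delta$, where $C=e^{L\kappa[0,T]}$. This gives existence, uniqueness, the flow property and the Lipschitz constant $C$.

Given $(s,t,z,z')$, let $Z,Z'$ be the solutions started from $z,z'$ at time $s$, kept constant outside $[s,t]$. On $[0,T]$ they solve the equation with integrand $1_{(s,t]}f$ and forcing $v\mapsto w_{(v\vee s)\wedge t}-w_s$. Subtracting the two equations gives $\phi_{s,t}(z)-\phi_{s,t}(z')=M_T(z-z')$, where
$$
M_v=I+\int_{(0,v]}H_rM_{r-}\,\kappa(dr),\qquad
H_r=1_{(s,t]}(r)\int_0^1Df\big(r,\theta Z_{r-}+(1-\theta)Z'_{r-}\big)\,d\theta .
$$

Let $(s,t,z,z')$ converge, either with $s,t$ fixed or with their limits outside $J$. Then the forcing converges uniformly, and $1_{(s,t]}$ converges in $L^1(\kappa)$. By Gronwall, $Z$ and $Z'$ converge uniformly to the solutions for the limiting data. By dominated convergence, $H$ converges in $L^1(\kappa)$. By Gronwall again, $M_T$ converges. Thus $D\phi_{s,t}(z)$ exists and equals $M_T$ evaluated at $z'=z$, and the remaining assertions follow. ∎

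Picard iteration also shows that $X^x$ and $\mathcal E$ are measurable functions of a good configuration. We use these versions, and regard $N$ as a set of configurations.

## 4. Moving $m$ jumps

Keep $\omega$ fixed. Fix marks $u=(u_1,\dots,u_m)$ and write $g_i=g_{u_i}$. For $0<s_1<\dots<s_m<T$ define
$$
F_x(s)=\phi_{s_m,T}\circ g_m\circ\phi_{s_{m-1},s_m}\circ\dots\circ g_1\circ\phi_{0,s_1}(x).
$$
Split this composition at $g_i$, writing $F_x(s)=\Psi_i^s\big(g_i(z_i(x,s))\big)$. Thus $z_i(x,s)$ is the state just before the $i$-th added jump, and $\Psi_i^s$ is the evolution after it. Let $V(s)$ be the matrix whose $i$-th column is
$$
V_i(s)=D\Psi_i^s(g_i(z))\,\Delta(z,u_i),\qquad z=z_i(x_*,s).
$$

Let $\Sigma$ be the set of those $s$ that have no coordinate in $J$. It has full measure in the simplex. For $s\in\Sigma$, consider the configuration
$$
\omega_{s,u}=\omega\cup\{(s_1,u_1),\dots,(s_m,u_m)\}.
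$$
By uniqueness, $F_x(s)=X_T^x(\omega_{s,u})$. By Lemma 1 and the chain rule, the columns of $V(s)$ are exactly the vectors (3) of the added atoms in $\omega_{s,u}$.

Put $\rho(s,h)=\sum_i\mu[s_i-h,s_i+h]$.

**Lemma 2.** *Let $\sigma\in\Sigma$. As $(x,s,s')\to(x_*,\sigma,\sigma)$, with $h=|s-s'|$,*
$$
F_x(s)-F_x(s')=V(\sigma)(s'-s)+o(h)+O\big(\rho(s,h)\big).\tag{5}
$$

*Proof.* First suppose that $s'=s+he_i$. Put $\phi=\phi_{s_i,s_i+h}$ and $q=\mu(s_i,s_i+h]$. Since $\sigma_i\notin J$, solutions of (4) move by $o(1)$ during $[s_i,s_i+h]$, uniformly in their starting point. As $b$ is uniformly continuous, (4) gives
$$
\phi(z)=z+(w_{s_i+h}-w_{s_i})+h\,b(z)+o(h)+O(q)
$$
uniformly in $z$. Consequently, again uniformly in $z$,
$$
\phi(g_i(z))-g_i(\phi(z))=h\,\Delta(z,u_i)+o(h)+O(q).\tag{6}
$$
Indeed, in case A we have $w=0$, and we expand $g_i$ to first order, using that $Dg_i$ is bounded and uniformly continuous. In case B, $g_i$ is a translation and the increments of $w$ cancel.

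Now take $z=z_i(x,s)$. By the flow property,
$$
F_x(s)=\Psi_i^{s'}\big(\phi(g_i(z))\big),\qquad F_x(s')=\Psi_i^{s'}\big(g_i(\phi(z))\big).
$$
Both arguments tend to $y=g_i(z_i(x_*,\sigma))$. By Lemma 1, the average of $D\Psi_i^{s'}$ over the segment between them tends to $D\Psi_i^\sigma(y)$. Multiplying (6) by this average gives
$$
F_x(s)-F_x(s')=h\,V_i(\sigma)+o(h)+O(q).
$$

The case $s'=s-he_i$ follows by exchanging $s$ and $s'$. In general, change one coordinate at a time. The intermediate points also tend to $\sigma$, and the $i$-th change involves only the mass of $\mu$ between $s_i$ and $s_i'$. ∎

## 5. Comparing volumes

**Lemma 3.** *If $E\subset\{s\in\Sigma:\det V(s)\ne0\}$ is measurable, then*
$$
\sup_B\big|\lambda(E\cap F_x^{-1}B)-\lambda(E\cap F_{x_*}^{-1}B)\big|\to0\qquad\text{as }x\to x_*.
$$

*Proof.* Fix $\varepsilon\in(0,1)$. The measure $\mu$ is purely atomic, so by (F1) we have $n\rho(s,1/n)\to0$ for almost every $s$. Egorov's theorem and the monotonicity of $\rho(s,\cdot)$ give a compact $K\subset E$ such that
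$$
\lambda(E\setminus K)<\varepsilon,\qquad \sup_{s\in K}\rho(s,h)=o(h).\tag{7}
$$

Take $\sigma\in K$ and put $G_x=V(\sigma)^{-1}F_x$. By (5) and (7),
$$
(1-\varepsilon)|s-s'|\le|G_x(s)-G_x(s')|\le(1+\varepsilon)|s-s'|\tag{8}
$$
for all $s,s'\in K$ near $\sigma$ and all $x$ near $x_*$. By compactness, a fine grid of closed cubes therefore cuts $K$ into finitely many compact pieces, with null overlaps, on each of which (8) holds for a suitable $\sigma$ and all $x$ near $x_*$.

Let $Q$ be one piece, and put $B'=V(\sigma)^{-1}B$. Apply (F2) to the inverse of $G_x|_Q$ and to $G_{x_*}|_Q$:
$$
\begin{aligned}
(1-\varepsilon)^m\lambda(Q\cap F_x^{-1}B)&\le\lambda\big(G_x(Q)\cap B'\big)\\
&\le(1+\varepsilon)^m\lambda(Q\cap F_{x_*}^{-1}B)+\lambda\big(G_x(Q)\setminus G_{x_*}(Q)\big).
\end{aligned}\tag{9}
$$
The last term does not depend on $B$, and it tends to $0$. Indeed, $F_x(s)$ is Lipschitz in $x$ uniformly in $s$, so $G_x(Q)$ lies in a shrinking neighbourhood of the compact set $G_{x_*}(Q)$.

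Summing over the pieces gives
$$
\limsup_{x\to x_*}\,\sup_B\big[\lambda(E\cap F_x^{-1}B)-\lambda(E\cap F_{x_*}^{-1}B)\big]
\le\varepsilon+\Big[\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^m-1\Big]\lambda(E).
$$
Let $\varepsilon\to0$. Replacing $B$ by its complement gives the other sign. ∎

## 6. Proof of the theorem

**Step 1: part (i) for compactly supported coefficients.** Number the atoms of a good configuration by decreasing $|u|$, breaking ties by time. On $N$, *select* the lexicographically first $m$-tuple of atoms whose times increase and whose vectors (3) are linearly independent. This is a measurable choice.

Let $E_{\omega,u}$ be the set of $s\in\Sigma$ for which $\omega_{s,u}\in N$ and the added atoms form the selected tuple. Then $\det V\ne0$ on $E_{\omega,u}$. Exactly one tuple is selected on $N$, so (F3) gives
$$
\mathsf P(N,\,X_T^x\in B)=\iint\lambda\big(E_{\omega,u}\cap F_x^{-1}B\big)\,\Pi^{\otimes m}(du)\,\mathsf P(d\omega),
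$$
where $F_x$ is built from $(\omega,u)$. The integrand is at most $\lambda(E_{\omega,u})$. Taking $B=\mathbb R^m$ shows that this bound has integral $\mathsf P(N)\le1$.

For any $x_n\to x_*$ and any Borel sets $B_n$, Lemma 3 and dominated convergence now give
$$
\mathsf P(N,\,X_T^{x_n}\in B_n)-\mathsf P(N,\,X_T^{x_*}\in B_n)\to0.
$$
This is (i).

**Step 2: removing the support assumption.** Multiply $a$, and in case A also $c$, by a smooth compactly supported function equal to $1$ on $\{|z|\le R\}$. Mark the objects of the new equation with a bar.

Up to and including its exit time from $\{|z|<R\}$, the process $X^x$ solves the new equation, so it equals $\bar X^x$ by Lemma 1. Thus the two coincide on $[0,T]$ if either stays in this ball.

Let $\Omega_R=\{\sup_{t\le T}|X_t^{x_*}|<R\}$. On $\Omega_R$ the events $N$ and $\bar N$ coincide. By Lemma 1, $\bar X^x\to\bar X^{x_*}$ uniformly on $[0,T]$, so
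$$
\mathsf P(\Omega_R,\ X_T^x\ne\bar X_T^x)\to0\qquad\text{as }x\to x_*.
$$
By Step 1, the upper limit of the supremum in (i) is therefore at most $2\mathsf P(\Omega_R^c)$. Letting $R\to\infty$ proves (i).

The same argument shows that $X_T^x\to X_T^{x_*}$ in probability. Since $x_*$ and $T$ have so far been arbitrary, $x\mapsto P_x^t(O)$ is lower semicontinuous for every $t$ and every open set $O$.

**Step 3: part (ii).** This step is as in [K1]. Put $p=\mathsf P(N)>0$. By (i), there is an open ball $O$ around $x_*$ such that
$$
\|P_{x'}^T-P_{y'}^T\|\le \frac p2+\mathsf P(N^c)=1-\frac p2\qquad\text{for }x',y'\in O.
$$
Let $t=t(R)$. By (S) and lower semicontinuity, $\delta=\inf_{|x|\le R}P_x^t(O)>0$. For $|x|,|y|\le R$, the Markov property gives
$$
\|P_x^{t+T}-P_y^{t+T}\|\le\iint\|P_{x'}^T-P_{y'}^T\|\,P_x^t(dx')\,P_y^t(dy')\le1-\frac{p\delta^2}2 .\qquad∎
$$

## 7. Exponential ergodicity

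The ergodic conclusions of [K1] (Theorems 1.1 and 1.2 there) follow from the local Doeblin condition by Harris' theorem. We include the short argument of Hairer and Mattingly [HM]. Nothing in this section is new.

Let $\mathcal A$ be the generator of (1), including the drift term. The recurrence condition is:

* **(R)** There are $W\in C^2$ and $\alpha,\gamma>0$ such that $W(x)\to\infty$ as $|x|\to\infty$, the function $\int_{|u|>1}W(g_u(\cdot))\,\Pi(du)$ is locally bounded, and $\mathcal AW\le-\alpha W+\gamma$.

After adding a constant, we may take $W\ge0$.

**Corollary.** *Under (N), (S) and (R) there is a unique invariant law $\pi$, and $\pi(W)<\infty$. There are $C_1,C_2>0$ such that, for every initial law $\eta$, both $\|P_\eta^t-\pi\|$ and the $\beta$-mixing coefficient $\beta_\eta(t)$ are at most $C_1(1+\eta(W))e^{-C_2t}$.*

*Proof.* Itô's formula for $e^{\alpha t}W(X_t)$, stopping and Fatou's lemma give $P_x^t(W)\le e^{-\alpha t}W(x)+k$, where $k=\gamma/\alpha$.

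Write $S=W(x)+W(y)$. The distance $\|P_x^t-P_y^t\|$ does not increase with $t$. So the theorem gives $t_0$ and $\delta\in(0,1)$ such that $e^{-\alpha t_0}\le\frac12$, and $\|P_x^{t_0}-P_y^{t_0}\|\le1-\delta$ whenever $S\le8k$.

Put $\varepsilon=\delta/(4k)$ and $d(x,y)=1_{x\ne y}(1+\varepsilon S)$. For $x\ne y$, the mean of $d$ under a maximal coupling of $P_x^{t_0}$ and $P_y^{t_0}$ is at most
$$
1-\frac\delta2+\frac{\varepsilon S}2\quad\text{if }S\le8k,\qquad\qquad 1+\frac{3\varepsilon S}4\quad\text{if }S>8k.
$$
Both bounds are at most $\theta\,d(x,y)$ for one constant $\theta<1$. So the transition operator at time $t_0$ contracts the $d$-Lipschitz constant of bounded Borel functions by the factor $\theta$. Iterating on indicator functions gives
$$
\|P_x^t-P_y^t\|\le C\,(1+W(x)+W(y))\,e^{-C_2t}.\tag{10}
$$

Integrating (10) against $P_x^s(dy)$ shows that $P_x^t$ is Cauchy in total variation as $t\to\infty$. Its limit $\pi$ does not depend on $x$, is invariant, and satisfies $\pi(W)\le k$. Every $P_\eta^t$ converges to $\pi$, so there is no other invariant law. Integrating (10) against $\eta\otimes\pi$ gives the first bound.

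By the Markov property, the mixing coefficient as normalised in [K1] is $\beta_\eta(t)=2\sup_s\mathsf E_\eta\|P_{X_s}^t-P_\eta^{s+t}\|$. Integrating (10) against $P_\eta^s\otimes P_\eta^s$ gives the second bound. ∎
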